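# Time Distributed Optimization for Model Predictive Control: A Short Proof of Robust Stability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Time distributed optimization implements model predictive control with a fixed number of warmstarted solver iterations per sample. Liao-McPherson, Nicotra and Kolmanovsky state that the resulting plant-optimizer system is locally input-to-state stable once this number is large enough. This paper gives a half-page proof that follows one scalar sequence and uses neither a small-gain theorem nor a Lyapunov function for the coupled system. The statement needs one correction: the gain of the ideal closed loop with respect to input errors must be linearly bounded near zero. The original proof uses this condition tacitly, and the usual quadratic costs satisfy it. A scalar example shows that, without it, the coupled system can be unstable for every number of iterations. Under the original assumptions alone, the same proof gives stability up to an offset that vanishes as the number of iterations grows.

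## 1 Introduction

Model Predictive Control (MPC) [2] defines its feedback law through an Optimal Control Problem (OCP), which is often too expensive to solve within one sampling period. Time distributed optimization (TDO) instead applies $\ell$ solver iterations to the previous solution estimate and uses the result. The real-time iteration scheme [3] is the best known instance. The estimate becomes a state of the controller, so stability has to be established for the plant and the optimizer together.

The main theorem of Liao-McPherson, Nicotra and Kolmanovsky [1, Theorem 4] states that this coupled system is Locally Input-to-State Stable (LISS) for all large $\ell$. Their proof first shows that the optimizer is LISS with respect to the state increment. It then composes asymptotic gains around the loop and invokes the small-gain theorem of [4].

Later analyses follow two routes. For linear plants, [5, 6] derive linear gains and again apply a small-gain theorem. For nonlinear plants with short sampling periods, [7] constructs a Lyapunov function for the coupled system, while [8, 9] use contraction theory and timescale separation. The results in [7–9] concern the undisturbed loop and assume that the ideal closed loop is exponentially stable, which [1] does not.

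This paper makes three contributions.

(i) We give a direct proof. A weighted maximum of the state and the optimization error can be large only if it was twice as large shortly before. This observation yields both boundedness and an explicit decay estimate. No stability theorem for the optimizer, asymptotic gain or interconnection theorem is needed, and exponential stability is not assumed.

(ii) We show that **[1, Theorem 4] is false as literally stated**. The last step of its proof asserts that a small-gain inequality holds for large $\ell$. That is true exactly when a certain gain is linearly bounded, which is condition (G) below. We prove the full conclusion under (G), and hence in every case where that step is valid.

(iii) Without (G), we prove the same estimate with an offset that tends to zero as $\ell\to\infty$. The counterexample shows that the offset cannot be removed.

Several ingredients are known. The warmstart inequality in Lemma 1 appears in [1, 7]. Bounding a trajectory and then restarting the estimate at later times is the strategy behind trajectory proofs of small-gain theorems, see [10, Lemma A.1] and [11], and behind Razumikhin arguments [12]. Maxima of rescaled components are used in [13]. The simplification here is that a one-step bound on the optimizer suffices. It reduces the loop to one scalar inequality, which a window of length $\lfloor\sqrt k\rfloor$ solves explicitly.

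Sections 2–4 fix the notation, the control problem and the class of optimizers. Section 5 contains the main proof. Section 6 proves the standard facts about ideal MPC that we use and gives sufficient conditions for (G). Section 7 presents the counterexample.

## 2 Preliminaries

Norms of vectors are Euclidean, and $\|\mathbf d\|=\sup_k\|d_k\|$ for a sequence $\mathbf d$. The class $\mathcal K_\infty$ consists of the continuous, strictly increasing, unbounded functions on $[0,\infty)$ that vanish at zero. We write $\beta\in\mathcal{KL}$ if $\beta(s,k)$ is continuous and strictly increasing in $s$, vanishes at $s=0$, and is nonincreasing in $k$ with limit zero.

**Definition 1 (LISS).** A system with state $y$ and input $d$ is LISS if, for some $\delta>0$, $\beta\in\mathcal{KL}$ and $\gamma\in\mathcal K_\infty$, every trajectory with $\|y_0\|\le\delta$ and $\|\mathbf d\|\le\delta$ satisfies
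$$\|y_k\|\le\max\{\beta(\|y_0\|,k),\ \gamma(\|\mathbf d\|)\},\qquad k\ge0 .$$

## 3 Problem Setting and Control Strategy

We work in the setting of [1]. The plant is
$$x_{k+1}=f_d(x_k,u_k,d_k),\tag{1}$$
and the state, input and disturbance sets $\mathcal X$, $\mathcal U$, $\mathcal D$ are compact and contain the origin. Given $\mathcal Z\subseteq\mathcal X\times\mathcal U$ and $\mathcal X_f\subseteq\mathcal X$, the OCP at the state $x$ is
$$\begin{aligned}\min_{\xi,\mu}\quad&V_f(\xi_N)+\sum_{i=0}^{N-1}l(\xi_i,\mu_i)\\ \text{s.t.}\quad&\xi_{i+1}=f_d(\xi_i,\mu_i,0),\quad(\xi_i,\mu_i)\in\mathcal Z\quad(0\le i<N),\\&\xi_0=x,\quad\xi_N\in\mathcal X_f .\end{aligned}\tag{2}$$
Let $\Gamma$ be the set of states for which (2) is feasible. For $x\in\Gamma$, let $V(x)$ be the optimal value, $\mu^*(x)$ an optimal input sequence, and $\kappa(x)=\mu_0^*(x)$ the ideal feedback.

**Assumption 1.** The functions $f_d(\cdot,\cdot,0)$, $l$ and $V_f$ are $C^2$, and $f_d(0,0,0)=0$. The function $f_d$ is Lipschitz in $d$, uniformly for bounded $(x,u)$.

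**Assumption 2.** We have $l(0,0)=0$ and $l(x,u)\ge\alpha_l(\|x\|)$ on $\mathcal Z$ for some $\alpha_l\in\mathcal K_\infty$. The set $\mathcal X_f$ is a neighbourhood of the origin on which $V_f$ is a control Lyapunov function. That is, $V_f\ge V_f(0)=0$, and each $x\in\mathcal X_f$ admits an input $u$ such that, with $x^+=f_d(x,u,0)$,
$$(x,u)\in\mathcal Z,\qquad x^+\in\mathcal X_f,\qquad V_f(x^+)+l(x,u)\le V_f(x).$$

When the applied input differs from $\kappa(x_k)$ by $\Delta u_k$, the closed loop is
$$x_{k+1}=f(x_k,\Delta u_k,d_k):=f_d(x_k,\kappa(x_k)+\Delta u_k,d_k).\tag{3}$$

The solver works with a vector $z$ that contains the input sequence and possibly states and multipliers. A selection matrix $\Xi$, with $\|\Xi\|=1$, extracts the first input. In [1], the solver tracks a branch $\bar s$ of solutions of the optimality conditions, and strong regularity [15] is imposed in order to make this branch Lipschitz. That property is all we use.

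**Assumption 3.** The tracked solution $\bar s:\Gamma\to\mathbb R^{n_z}$ contains $\mu^*$, so that $\kappa=\Xi\bar s$, and is Lipschitz with constant $b$.

The following robustness properties of ideal MPC are standard, cf. [14], and do not involve the optimizer. We prove them in Section 6 for completeness.

**Proposition 1.** *Under Assumptions 1–3, there exist $\rho,L>0$, $\beta\in\mathcal{KL}$ and $\gamma_1,\gamma_2\in\mathcal K_\infty$ with the following properties.*

*(a) If $\|x\|,\|\Delta u\|,\|d\|\le s\le\rho$, then $x$ and $f(x,\Delta u,d)$ lie in $\Gamma$, and $\|f(x,\Delta u,d)\|\le Ls$.*

*(b) If $k\ge1$ and $\|x_0\|,\|\mathbf d\|,\|\Delta u_0\|,\dots,\|\Delta u_{k-1}\|\le\rho$, then the solution of (3) satisfies*
$$\|x_k\|\le\max\Big\{\beta(\|x_0\|,k),\ \max_{i<k}\gamma_1(\|\Delta u_i\|),\ \gamma_2(\|\mathbf d\|)\Big\}.\tag{4}$$

We say that the *linear gain condition* holds if these data can be chosen so that, for some $g>0$,
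$$\gamma_1(s)\le gs,\qquad 0\le s\le\rho .\tag{G}$$
This places no restriction on $\beta$ or $\gamma_2$. Section 6 shows that (G) is automatic when the stage cost has a quadratic lower bound.

**Remark 1.** The proof of [1, Theorem 4] requires an inequality of the form $\sigma(\ell)(\gamma_1(s)+s)\le s$ on an interval $[0,s_0]$. Here constant factors are absorbed into $\sigma(\ell)$, which is positive and tends to zero. The inequality holds for some $\ell$ if and only if $\gamma_1(s)/s$ is bounded near zero, which is (G). It does not follow from finiteness of $\gamma_1$, as the example $\gamma_1(s)=\sqrt s$ shows.

## 4 Optimization Strategy

Let $\mathcal T_\ell(z,x)$ be the result of $\ell$ solver iterations started from $z$ at the parameter $x$, with $\mathcal T_0(z,x)=z$. As in [1], the solver converges locally and at least q-linearly.

**Assumption 4.** There exist $\varepsilon,\eta>0$ and $q\ge1$, with $\theta:=\eta\varepsilon^{q-1}<1$, such that
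$$\|\mathcal T_\ell(z,x)-\bar s(x)\|\le\eta\,\|\mathcal T_{\ell-1}(z,x)-\bar s(x)\|^q$$
whenever $\ell\ge1$, $x\in\Gamma$ and $\|z-\bar s(x)\|\le\varepsilon$.

Since $\eta t^q\le\theta t$ on $[0,\varepsilon]$, induction gives, for the same $z$ and $x$,
$$\|\mathcal T_\ell(z,x)-\bar s(x)\|\le\theta^\ell\|z-\bar s(x)\|.\tag{5}$$

TDO computes $z_k=\mathcal T_\ell(z_{k-1},x_k)$ and applies $u_k=\Xi z_k$. In terms of the error $e_k=z_k-\bar s(x_k)$, the coupled system has the state $y_k=(x_k,e_k)$ and reads
$$\begin{aligned}x_{k+1}&=f(x_k,\Xi e_k,d_k),\\ e_{k+1}&=\mathcal T_\ell(e_k+\bar s(x_k),x_{k+1})-\bar s(x_{k+1}).\end{aligned}\tag{6}$$

Put $C=1+b+bL$, and reduce $\rho$ if necessary so that $C\rho\le\varepsilon$.

**Lemma 1.** *If $\|x_k\|,\|e_k\|,\|d_k\|\le s\le\rho$, then $y_{k+1}$ is defined and $\|e_{k+1}\|\le C\theta^\ell s$.*

**Proof.** Proposition 1(a) gives $x_{k+1}\in\Gamma$ and $\|x_{k+1}\|\le Ls$. Hence
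$$\|z_k-\bar s(x_{k+1})\|\le\|e_k\|+b\|x_{k+1}-x_k\|\le Cs\le\varepsilon ,$$
and (5) applies. ∎

## 5 LISS Properties of Suboptimal MPC

By enlarging the comparison functions in (4), we may assume that
$$\gamma_1(s)\ge s,\qquad\gamma_2(s)\ge s,\qquad\beta(s,k)\ge2^{-k}s .\tag{7}$$
This preserves (G), with $g\ge1$.

**Theorem 1.** *Let Assumptions 1–4 hold. There exist $\ell^*$, $\delta>0$, $\hat\beta\in\mathcal{KL}$, $\hat\gamma\in\mathcal K_\infty$ and numbers $c_\ell\to0$ with the following property. If $\ell\ge\ell^*$, $\|y_0\|\le\delta$ and $\|\mathbf d\|\le\delta$, then the solution of (6) exists for all $k\ge0$ and*
$$\|y_k\|\le\max\{\hat\beta(\|y_0\|,k),\ \hat\gamma(\|\mathbf d\|),\ c_\ell\}.\tag{8}$$
*If (G) holds, one can take $c_\ell=0$ and any $\ell^*$ with $4gC\theta^{\ell^*}\le1$. In particular, (6) is then LISS with respect to $d$ for every $\ell\ge\ell^*$.*

**Proof.** If (G) holds, put $r_\ell=0$ and take $\ell^*$ as stated. Otherwise, put $r_\ell=2\gamma_1(C\theta^\ell\rho)$, which decreases to zero, and take $\ell^*$ with $r_{\ell^*}\le\rho$. In both cases, for $\ell\ge\ell^*$,
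$$2\gamma_1(C\theta^\ell s)\le\max\{s/2,\ r_\ell\},\qquad0\le s\le\rho .\tag{9}$$
Define
$$m_k=\max\{\|x_k\|,\,2\gamma_1(\|e_k\|)\},\qquad w=\max\{\gamma_2(\|\mathbf d\|),\,r_\ell\},\qquad R=\max\{\beta(m_0,0),\,w\}.$$
By (7), we have $\|e_k\|\le m_k$, $\|\mathbf d\|\le w$ and $m_0\le2\gamma_1(\|y_0\|)$. Choose $\delta$ so that $\beta(2\gamma_1(\delta),0)\le\rho$ and $\gamma_2(\delta)\le\rho$. Then $R\le\rho$.

*Step 1: one inequality.* If $m_0,\dots,m_{k-1}\le\rho$, then $y_k$ is defined by Lemma 1, and
$$m_k\le\max\Big\{\beta(m_j,k-j),\ \tfrac12\max_{j\le i<k}m_i,\ w\Big\},\qquad0\le j<k.\tag{10}$$
For $\|x_k\|$, this bound is (4) started at time $j$, because $\gamma_1(\|\Xi e_i\|)\le m_i/2$. For $2\gamma_1(\|e_k\|)$, it follows from Lemma 1 and (9) with $s=\max\{m_{k-1},w\}$.

*Step 2: boundedness.* We have $m_0\le R$, and induction using (10) with $j=0$ gives $m_k\le R\le\rho$ for all $k$. So the solution exists and satisfies (10) at all times.

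*Step 3: decay.* Fix $k\ge1$ and let $n=\lfloor\sqrt k\rfloor$. Call a term $m_i$ *large* if it exceeds $\max\{\beta(R,n),w\}$. If $m_i$ is large and $i\ge n$, apply (10) between the times $i-n$ and $i$. Since $m_{i-n}\le R$, one of the $n$ preceding terms must be at least $2m_i$, and that term is also large.

Suppose $m_k$ were large. Since $k\ge n^2$, we could step back in this way $n$ times and reach a term of size at least $2^nm_k>2^n\beta(R,n)\ge R$. This contradicts Step 2. Hence
$$m_k\le\max\{\beta(R,\lfloor\sqrt k\rfloor),\ w\},$$
which also holds for $k=0$. Substituting the definitions of $R$ and $w$, and using $\|y_k\|\le2m_k$, gives (8) with
$$\hat\beta(s,k)=2\beta\big(\beta(2\gamma_1(s),0),\lfloor\sqrt k\rfloor\big),\qquad\hat\gamma(s)=2\beta(\gamma_2(s),0),\qquad c_\ell=2\beta(r_\ell,0).\qquad∎$$

**Remark 2.** The proof uses only Proposition 1, the Lipschitz continuity of $\bar s$, and (5). It therefore applies to any other MPC formulation or solution branch with these properties. The radius $\delta$ and the functions $\hat\beta,\hat\gamma$ do not depend on $\ell$. The rate in $\hat\beta$ is not claimed to be sharp.

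Constraint satisfaction follows directly from (5) and does not require (G).

**Theorem 2.** *Let Assumptions 3 and 4 hold, and let $\Omega\subseteq\Gamma$ and $0<c<\varepsilon$. Suppose that, for all $x\in\Omega$, $\|\Delta u\|\le c$ and $d\in\mathcal D$,*
$$f(x,\Delta u,d)\in\Omega,\qquad b\,\|f(x,\Delta u,d)-x\|\le\varepsilon-c .\tag{11}$$
*If $\theta^\ell\varepsilon\le c$, $x_0\in\Omega$ and $\|e_0\|\le c$, then $x_k\in\Omega$ and $\|e_k\|\le c$ for all $k$.*

**Proof.** If the claim holds at time $k$, then $x_{k+1}\in\Omega$ and $\|z_k-\bar s(x_{k+1})\|\le c+(\varepsilon-c)=\varepsilon$. By (5), $\|e_{k+1}\|\le\theta^\ell\varepsilon\le c$. ∎

**Remark 3.** Under Assumptions 1–3, inequality (14) below shows that every sufficiently small sublevel set of $V$ satisfies (11), provided $c$ and $\mathcal D$ are small. The second condition in (11) keeps the warmstart inside the solver's convergence region. It is not stated in [1, Theorem 5], but the proof there also needs it. That proof requires $\|x_{k+1}-x_k\|\le\tau(\ell)\varepsilon$, and its function $\tau$, although described as unbounded, never exceeds $1/(2b)$.

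## 6 Conditions for a Linear Gain

This section proves Proposition 1 together with the following criterion.

**Proposition 2.** *Under Assumptions 1–3, condition (G) holds if the origin is locally exponentially stable for $f_0(x):=f(x,0,0)$. This is the case if $l(x,u)\ge a\|x\|^2$ on $\mathcal Z$ for some $a>0$.*

The proof combines three classical devices: the shifted input sequence [2], a finite-sum Lyapunov function [16], and the ISS-Lyapunov argument [11].

**Proof of Propositions 1 and 2.** Drop the first optimal input at $x\in\Gamma$ and append the input supplied by Assumption 2. The resulting sequence is feasible at $f_0(x)$, so
$$\alpha_l(\|x\|)\le V(x),\qquad V(f_0(x))\le V(x)-l(x,\kappa(x)).\tag{12}$$
Applying the inputs of Assumption 2 for $N$ steps shows that $\mathcal X_f\subseteq\Gamma$ and that $V\le V_f$ on $\mathcal X_f$. Thus $V(0)=0$, and (12) gives $f_0(0)=0$.

By Assumptions 1 and 3, both $V$ and $f_0$ are Lipschitz near the origin. There, $\|f(x,\Delta u,d)-f_0(x)\|$ is also bounded by a constant times $\max\{\|\Delta u\|,\|d\|\}$. This proves Proposition 1(a) for small $\rho$.

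Next we choose $\alpha\in\mathcal K_\infty$ and a Lipschitz function $U$ on a neighbourhood of the origin such that
$$U(0)=0,\qquad\alpha(\|x\|)\le U(x),\qquad U(f_0(x))\le U(x)-\alpha(\|x\|).\tag{13}$$
In general, take $U=V$ and $\alpha=\alpha_l$. If $f_0$ is locally exponentially stable, choose $P$ so that its $P$-th iterate satisfies $\|f_0^P(x)\|\le\|x\|/2$ near the origin. Then (13) holds with
$$U(x)=\sum_{i=0}^{P-1}\|f_0^i(x)\|,\qquad\alpha(s)=s/2 .$$
A quadratic lower bound on $l$ leads to this second case. Indeed, $V_f$ is $C^2$ with an interior minimum at the origin, so $a\|x\|^2\le V(x)\le a'\|x\|^2$ locally for some $a'>a$. Then (12) gives $V(f_0(x))\le(1-a/a')V(x)$.

Choose $\rho_0,M>0$ so that, whenever $\|x\|\le\rho_0$ and $\|\Delta u\|,\|d\|\le\nu\le\rho_0$, both $x$ and $x^+=f(x,\Delta u,d)$ lie where (13) holds, and
$$U(x)\le M\|x\|,\qquad U(x^+)\le U(x)-\alpha(\|x\|)+M\nu .$$
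Put $\chi(\nu)=M\alpha^{-1}(2M\nu)+M\nu$. Separating the cases $\alpha(\|x\|)>2M\nu$ and $\alpha(\|x\|)\le2M\nu$ gives
$$U(x^+)\le\max\big\{U(x)-\tfrac12\alpha(U(x)/M),\ \chi(\nu)\big\}.\tag{14}$$

Take $\rho\le\rho_0$ with $\max\{M\rho,\chi(\rho)\}\le\alpha(\rho_0)$. Consider a trajectory as in Proposition 1(b), and let $\nu$ be the largest of $\|\mathbf d\|,\|\Delta u_0\|,\dots,\|\Delta u_{k-1}\|$. By induction, $U(x_i)\le\alpha(\rho_0)$ and $\|x_i\|\le\rho_0$ for $i\le k$, so (14) applies at every step.

Suppose $U(x_k)>\chi(\nu)$. Working backwards, the first term in (14) attains the maximum at every earlier step, and $U(x_i)\ge U(x_k)$ for $i\le k$. Summing the decrements gives
$$\psi_k(U(x_k))\le M\|x_0\|,\qquad\text{where }\psi_k(t)=t+\tfrac k2\alpha(t/M).$$
Hence (4) holds with $\beta(s,k)=\alpha^{-1}(\psi_k^{-1}(Ms))$ and $\gamma_1=\gamma_2=\alpha^{-1}\circ\chi$. When $\alpha$ is linear, so is $\gamma_1$. ∎

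**Remark 4.** Condition (G) is strictly weaker than exponential stability. Take the plant $p^+=p-p^3$, $v^+=u+d$, with $N=1$, $l=p^4+v^2+u^2$, $V_f=p^2+v^2$, and all variables constrained to $[-1,1]$. Then $\kappa=0$ and (G) holds, while $p_k$ decays only like $k^{-1/2}$. Theorem 1 gives LISS for this example, which lies outside the reach of arguments that assume exponential stability.

## 7 A Counterexample

Consider the scalar problem with $N=1$ and
$$f_d(x,u,d)=u-2x+x^3+d,\qquad l(x,u)=(u-x)^2+x^6,\qquad V_f(x)=x^4 .$$
Let $\mathcal X=\mathcal X_f=[-\tfrac14,\tfrac14]$, $\mathcal U=\mathcal D=[-1,1]$ and $\mathcal Z=\mathcal X\times\mathcal U$. We eliminate the predicted state and take $z=u$, as [1, Remark 2] allows. With $p=u-2x+x^3$, the cost is
$$J(u,x)=(u-x)^2+x^6+p^4 .$$
The solver is gradient descent with step size $1/4$:
$$\mathcal T_1(u,x)=u-\tfrac14\partial_uJ(u,x)=x+\tfrac12(u-x)-p^3 .\tag{15}$$

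**Proposition 3.** *This example satisfies Assumptions 1–4 and all hypotheses of [1, Theorem 4]. For every $\ell\ge1$, the origin of (6) with $\mathbf d=0$ is unstable. Hence (6) is not LISS for any $\ell$.*

**Proof.** The data are polynomial, so the smoothness requirements here and in [1] hold on the compact constraint sets. Assumption 2 holds with $\alpha_l(s)=s^6$ and $u=x$. Indeed, this input gives $x^+=-x(1-x^2)\in\mathcal X_f$ and
$$V_f(x^+)+l(x,x)=x^4(1-x^2)^4+x^6\le x^4 .$$

Since $\partial_u^2J=2+12p^2\ge2$, the cost has a unique unconstrained minimizer. It lies between $x$ and $2x-x^3$, which minimize the first and last terms of $J$. So it satisfies $|u|\le\frac12$ and $|p|\le|x|\le\frac14$, and it is feasible.

Thus $\Gamma=\mathcal X$, and $\bar s=\kappa$ is the unique solution of the optimality condition $\partial_uJ=0$. For a smooth equation, strong regularity means that the derivative is nonsingular, and this holds because $\partial_u^2J\ge2$. The implicit function theorem shows that $\kappa$ is smooth, which gives Assumption 3. Moreover,
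$$\kappa(x)=x-2p^3=x+O(|x|^3).$$

If $|u-\kappa(x)|\le\frac14$, then $|p|\le\frac12$. Hence $2\le\partial_u^2J\le5$ and $|\partial_u\mathcal T_1|\le\frac12$, so Assumption 4 holds with $q=1$, $\eta=\frac12$ and $\varepsilon=\frac14$.

For $\mathbf d=0$, system (6) is smooth near the origin. To first order, $z_k=x_k+e_k$, and (15) gives $\mathcal T_\ell(u,x)=x+2^{-\ell}(u-x)$. The linearization of (6) is therefore
$$x_{k+1}=-x_k+e_k,\qquad e_{k+1}=2^{-\ell}(z_k-x_{k+1})=2^{1-\ell}x_k .$$
Its characteristic polynomial $\lambda^2+\lambda-2^{1-\ell}$ is negative at $\lambda=-1$, so it has a root below $-1$. By Lyapunov's linearization theorem, a fixed point of a smooth map is unstable if the Jacobian there has an eigenvalue of modulus greater than one [17]. LISS would imply stability for $\mathbf d=0$, so it fails. ∎

## 8 Conclusions

Robust stability of time distributed MPC follows from a one-step bound on the optimization error and a doubling argument for a single scalar sequence. The proof gives LISS for all large iteration counts under the linear gain condition implicit in [1], with an explicit iteration bound and explicit comparison functions. Without that condition, LISS can fail for every iteration count, and the same proof gives the estimate with a vanishing offset.

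## References

[1] D. Liao-McPherson, M. M. Nicotra, I. Kolmanovsky. Time distributed optimization for model predictive control: Stability, robustness, and constraint satisfaction. arXiv:1903.02605. Journal version in *Automatica* 117, 2020. Statements and numbering refer to the arXiv version.

[2] D. Q. Mayne, J. B. Rawlings, C. V. Rao, P. O. M. Scokaert. Constrained model predictive control: Stability and optimality. *Automatica* 36:789–814, 2000.

[3] M. Diehl, H. G. Bock, J. P. Schlöder. A real-time iteration scheme for nonlinear optimization in optimal feedback control. *SIAM J. Control Optim.* 43:1714–1736, 2005.

[4] A. R. Teel. A nonlinear small gain theorem for the analysis of control systems with saturation. *IEEE Trans. Automat. Control* 41:1256–1270, 1996.

[5] D. Liao-McPherson, T. Skibik, J. Leung, I. Kolmanovsky, M. M. Nicotra. An analysis of closed-loop stability for linear model predictive control based on time-distributed optimization. *IEEE Trans. Automat. Control* 67:2618–2625, 2022.

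[6] G. Belgioioso, D. Liao-McPherson, M. Hudoba de Badyn, N. Pelzmann, J. Lygeros, F. Dörfler. Stability and robustness of distributed suboptimal model predictive control. arXiv:2211.07341, 2022.

[7] A. Zanelli, Q. Tran-Dinh, M. Diehl. A Lyapunov function for the combined system-optimizer dynamics in inexact model predictive control. *Automatica* 134, 2021. arXiv:2004.08578.

[8] Y. Chen, F. Bullo, E. Dall'Anese. Sampled-data systems: Stability, contractivity and single-iteration suboptimal MPC. arXiv:2505.18336, 2025.

[9] S. Di Gregorio, G. Carnevale, G. Notarstefano. Suboptimal and reduced-order MPC via timescale separation. arXiv:2606.24641, 2026.

[10] Z.-P. Jiang, A. R. Teel, L. Praly. Small-gain theorem for ISS systems and applications. *Math. Control Signals Systems* 7:95–120, 1994.

[11] Z.-P. Jiang, Y. Wang. Input-to-state stability for discrete-time nonlinear systems. *Automatica* 37:857–869, 2001.

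[12] A. R. Teel. Connections between Razumikhin-type theorems and the ISS nonlinear small gain theorem. *IEEE Trans. Automat. Control* 43:960–964, 1998.

[13] Z.-P. Jiang, I. M. Y. Mareels, Y. Wang. A Lyapunov formulation of the nonlinear small-gain theorem for interconnected ISS systems. *Automatica* 32:1211–1215, 1996.

[14] D. Limon et al. Input-to-state stability: A unifying framework for robust model predictive control. In *Nonlinear Model Predictive Control*, LNCIS 384, pp. 1–26. Springer, 2009.

[15] S. M. Robinson. Strongly regular generalized equations. *Math. Oper. Res.* 5:43–62, 1980.

[16] R. Geiselhart, R. H. Gielen, M. Lazar, F. R. Wirth. An alternative converse Lyapunov theorem for discrete-time systems. *Systems Control Lett.* 70:49–59, 2014.

[17] J. P. LaSalle. *The Stability and Control of Discrete Processes*. Springer, 1986.
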